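# A short proof of the approximation scheme for two-strategy anonymous games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis and Papadimitriou showed that an $\varepsilon$-Nash equilibrium of a two-strategy anonymous game with boundedly many player types can be found in time $\mathrm{poly}(n)\,(1/\varepsilon)^{O(\log^2(1/\varepsilon))}$. We give a short, self-contained proof, which also attains the best known exponent, $O(\log(1/\varepsilon))$. One inequality for sums of independent indicators yields an additive fingerprint of mixed strategies, and a subset-sum search over fingerprints finds the equilibrium. No structure theorem or limit theorem is used. The inequality contains the Daskalakis–Papadimitriou moment-matching theorem as a special case, with a smaller constant.

## 1. Introduction

### Definitions

A *two-strategy anonymous game* has $n$ players, divided into $T$ types, each choosing $0$ or $1$. Player $i$ receives $u_i(b,\mathbf k)\in[-1,1]$, where $b$ is her action and $\mathbf k=(k_1,\dots,k_T)$ counts the other players of each type who choose $1$. Each payoff is given by $U$ bits.

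A *profile* $x\in[0,1]^n$ lists the probabilities of choosing $1$. Put
$$\Gamma_i(x_{-i})=\mathbb E\,[u_i(1,\mathbf k)-u_i(0,\mathbf k)].$$
A probability $a$ is an *$\eta$-response* to $x_{-i}$ if
$$a>0\ \Rightarrow\ \Gamma_i(x_{-i})\ge-\eta,\qquad a<1\ \Rightarrow\ \Gamma_i(x_{-i})\le\eta .$$
The profile is an *$\varepsilon$-Nash equilibrium* if every $x_i$ is an $\varepsilon$-response to $x_{-i}$. This is the strong, well-supported notion used in [1].

For a finite list $p=(p_i)$ of probabilities, let $P_p$ be the law of a sum of independent indicators with these means, and let $s_j(p)=\sum_i p_i^j$. Write $d_{\rm TV}(P,Q)=\frac12\|P-Q\|_1$.

### Previous results

The main algorithmic theorem of Daskalakis and Papadimitriou [1, Theorem 8] finds an $\varepsilon$-Nash equilibrium in time $U\cdot\mathrm{poly}(n)\cdot(1/\varepsilon)^{O(\log^2(1/\varepsilon))}$, with the number of types multiplying the exponents. Its proof has three parts.

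1. **A moment-matching theorem** [1, Theorem 7]. If $p,q\in(0,\frac12]^n$ and $s_j(p)=s_j(q)$ for $j\le d$, then
$$d_{\rm TV}(P_p,P_q)\le 20\,(d+1)^{1/4}2^{-(d+1)/2}.$$
This is deduced from Roos's Krawtchouk expansion and its remainder estimate [8]. The constant was lowered to $13$ in [2].
2. **Daskalakis's structure theorem** [3]. In some approximate equilibrium, either $O(\varepsilon^{-3})$ players mix, on a coarse grid, or all mixing players use the same strategy. The underlying argument is a two-stage rounding, analysed with Stein-method bounds for Poisson, binomial and translated Poisson approximation (see [2]).
3. **Two algorithms**, one for each case of the structure theorem: a search over moments, and a search using maximum flows.

The best known running time is $\mathrm{poly}(n)\,(1/\varepsilon)^{O(\log(1/\varepsilon))}$, due to Diakonikolas, Kane and Stewart [4]; see [11] for a recent account. They build a cover of the laws $P_p$ from piecewise Taylor approximations to the logarithm of the Fourier transform, treating roots near the unit circle separately. They then invoke the Daskalakis–Papadimitriou connection between covers and games.

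The schemes in [5, 7] handle any fixed number of strategies, using multivariate Fourier analysis or a multivariate central limit theorem. Lemmas on approximately matching moments appear in [5, 6], where they are proved through sparsity of the Fourier transform.

### What is proved here

**Theorem 1.** *Fix $T$. For $0<\varepsilon\le\frac12$, an $\varepsilon$-Nash equilibrium of a two-strategy anonymous game with $T$ types can be computed deterministically in time*
$$U\cdot n^{O(T)}\cdot(1/\varepsilon)^{O(T\log(1/\varepsilon))},$$
*up to a factor depending only on $T$.*

**Theorem 2.** *Let $p,q$ be finite lists in $[0,\frac12]$ with the same sum $\lambda>0$. Let $d\ge1$ be an integer and $r=\min\{1,\sqrt{d/\lambda}\}$. Then*
$$d_{\rm TV}(P_p,P_q)\le 4^dD+3\,(d+1)^{1/4}2^{-(d+1)/2},\qquad\text{where } D=\sum_{j=2}^d|s_j(p)-s_j(q)|\,r^j .$$

Theorem 1 contains [1, Theorem 8]. The case $D=0$ of Theorem 2 is [1, Theorem 7], with $3$ in place of $20$.

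The running time matches [4]. What is new is the proof, which rests on two points.

- **The weights $r^j$ in Theorem 2.** They make the same inequality do two further jobs. Since $\lambda r^2\le d$, it tolerates rounding errors proportional to $\lambda$. Since $\lambda r^3\le d^{3/2}/\sqrt\lambda$, two moments suffice when $\lambda$ is large. These are the jobs previously done by the structure theorem.
- **Counters that may overflow.** We store the higher power sums, rounded, modulo a number independent of $n$. A counter overflows only when $\lambda$ is so large that its value is no longer needed. One algorithm therefore handles all profiles.

Several ingredients are borrowed, although we prove everything we use. Steps 1 and 2 of Section 2 are the classical Poisson–Charlier expansion and Shorgin's coefficient estimate [9], combined through orthogonality as in Zacharovas and Hwang [10]. Truncating the exponent, as in Step 3, goes back to Herrmann, Kornya and Presman (see [10]). Splitting probabilities at $\frac12$, and testing responses against representatives found by dynamic programming, come from [1]; see also [5].

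We assume only the following textbook facts:

- Nash's existence theorem.
- Cauchy's estimate for Taylor coefficients.
- Stirling's bound $k!\le e\sqrt k\,(k/e)^k$ for $k\ge1$.
- The *coupling bound*: the total variation distance between product measures is at most the sum of the distances between their factors, and applying a function cannot increase it.

## 2. Proof of Theorem 2

**Step 1: expand around the Poisson law.** Let $\pi_t(m)=e^{-t}t^m/m!$ for $m\ge0$, and let $\nu_k=\partial_t^k\pi_t|_{t=\lambda}$. The sequence $\nu_k$ has generating function $(z-1)^ke^{\lambda(z-1)}$, so
$$\|\nu_k\|_1\le2^k. \tag{1}$$
Summing the exponential series gives
$$\sum_{m\ge0}\frac{\pi_{\lambda+s}(m)\,\pi_{\lambda+t}(m)}{\pi_\lambda(m)}=e^{st/\lambda},$$
locally uniformly in $s,t\in\mathbb C$. Differentiating at $s=t=0$ shows that $\sum_m\nu_j(m)\nu_k(m)/\pi_\lambda(m)$ equals $k!/\lambda^k$ if $j=k$, and $0$ otherwise. By Cauchy–Schwarz, $\|f\|_1^2\le\sum_m f(m)^2/\pi_\lambda(m)$. Hence, for real $c_k$,
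$$\Big\|\sum_k c_k\nu_k\Big\|_1^2\le\sum_k c_k^2\,\frac{k!}{\lambda^k}. \tag{2}$$
This holds for finite sums, and therefore for series converging in $\ell_1$.

Define the entire function
$$H_p(w)=\prod_i(1+p_iw)\,e^{-p_iw}=\sum_{k\ge0}a_k(p)\,w^k .$$
The generating function of $P_p$ is $\prod_i(1+p_i(z-1))=H_p(z-1)\,e^{\lambda(z-1)}$. Therefore
$$P_p=\sum_{k\ge0}a_k(p)\,\nu_k. \tag{3}$$
The series converges in $\ell_1$ by (1), because $H_p$ is entire. The same expansion holds for $q$, with the same $\nu_k$.

**Step 2: the terms $k>d$ are small.** For complex $u$,
$$|1+u|^2=1+2\operatorname{Re}u+|u|^2\le e^{2\operatorname{Re}u+|u|^2},$$
so $|(1+u)e^{-u}|\le e^{|u|^2/2}$. Since $s_2(p)\le\lambda/2$, this gives $|H_p(w)|\le e^{\lambda|w|^2/4}$. Cauchy's estimate on the circle $|w|^2=2k/\lambda$, followed by Stirling's bound, yields
$$a_k(p)^2\,\frac{k!}{\lambda^k}\le\frac{e^k\,k!}{(2k)^k}\le e\sqrt k\;2^{-k}\qquad(k\ge1).$$
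Moreover,
$$\sum_{k>d}\sqrt k\,2^{-k}\le\frac{\sum_{k>d}k2^{-k}}{\sqrt{d+1}}=\frac{(d+2)2^{-d}}{\sqrt{d+1}}\le3\sqrt{d+1}\;2^{-(d+1)}.$$
As $3e<9$, inequality (2) gives
$$\Big\|\sum_{k>d}a_k(p)\nu_k\Big\|_1\le3\,(d+1)^{1/4}2^{-(d+1)/2}, \tag{4}$$
and likewise for $q$.

**Step 3: the terms $k\le d$ nearly cancel.** The degree-$d$ Taylor polynomial of $\log H_p$ at $0$ is
$$L_p(w)=\sum_{j=2}^d(-1)^{j-1}s_j(p)\,\frac{w^j}{j}.$$
So $H_p$ and $e^{L_p}$ have the same Taylor coefficients through degree $d$. Since $s_j(p)\le2^{1-j}\lambda$ and $r\le1$, on the circle $|w|=r$ we have
$$|L_p|,\ |L_q|\le\lambda r^2/2\le d/2,\qquad |L_p-L_q|\le D .$$
Thus $|e^{L_p}-e^{L_q}|\le e^{d/2}D$ on this circle, and Cauchy's estimate gives
$$|a_k(p)-a_k(q)|\le e^{d/2}D\,r^{-k}\qquad(k\le d).$$
For these $k$ we also have $\|\nu_k\|_1\le(2r)^k$. If $r=1$, this is (1). If $r<1$, then (2) gives $\|\nu_k\|_1^2\le k!/\lambda^k\le(d/\lambda)^k=r^{2k}$. Consequently
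$$\Big\|\sum_{k\le d}\big(a_k(p)-a_k(q)\big)\nu_k\Big\|_1\le e^{d/2}D\sum_{k\le d}2^k\le2\cdot4^dD. \tag{5}$$

By (3), $\|P_p-P_q\|_1$ is at most the bound in (5) plus twice the bound in (4). Divide by $2$. ∎

## 3. An additive fingerprint

Fix $d\ge3$ and put $K=32^d$. For $a\in[0,\frac12]$ define
$$g(a)=\big(a,\ a^2,\ \lfloor K^2a^3\rfloor,\ \dots,\ \lfloor K^2a^d\rfloor\big)\ \in\ \mathbb R^2\times(\mathbb Z/K^4\mathbb Z)^{d-2}.$$
The first two coordinates are exact, and the others are counters modulo $K^4$. For $a\in[0,1]$ define the following triple, whose first entry is an integer:
$$h(a)=\begin{cases}(0,\ g(a),\ 0)&\text{if }a\le\frac12,\\[2pt] (1,\ 0,\ g(1-a))&\text{if }a>\frac12.\end{cases}$$
The *fingerprint* of a list $p$ is $h(p)=\sum_ih(p_i)$.

**Lemma 3.**

(a) *If $p,q$ are finite lists in $[0,1]$ with $h(p)=h(q)$, then $d_{\rm TV}(P_p,P_q)\le8\cdot2^{-d/4}$.*

(b) *Lists of at most $n$ multiples of $1/N$ in $[0,1]$ have at most $F=2n^5N^6\,2^{40d^2}$ different fingerprints.*

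*Proof.* (a) First suppose that all entries are at most $\frac12$. Then $p$ and $q$ have the same sum $\lambda$ and the same $s_2$. If $\lambda=0$, the two laws are equal. Otherwise we claim that
$$|s_j(p)-s_j(q)|\,r^j\le d^{3/2}/K\qquad(3\le j\le d). \tag{6}$$

If $\lambda\ge K^2$, the left side is at most $\lambda r^3\le d^{3/2}/\sqrt\lambda\le d^{3/2}/K$.

If $\lambda<K^2$, the integers $\sum_i\lfloor K^2p_i^j\rfloor$ and $\sum_i\lfloor K^2q_i^j\rfloor$ lie in $[0,K^4)$. They are congruent modulo $K^4$, so they are equal. For each entry $a$,
$$0\le a^j-K^{-2}\lfloor K^2a^j\rfloor\le\min\{a^2,K^{-2}\}\le a/K .$$
Summing over the entries places $s_j(p)$ and $s_j(q)$ in a common interval of length $\lambda/K$. The left side of (6) is then at most $\lambda r^2/K\le d/K$. This proves (6).

It follows that $D\le d^{5/2}/K\le8^{-d}$, because $d^{5/2}\le4^d$. Theorem 2 and $d+1\le2^d$ now give
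$$d_{\rm TV}(P_p,P_q)\le2^{-d}+3\cdot2^{-d/4}\le4\cdot2^{-d/4}.$$

In general, write the sum of the indicators as $m+S'-S''$. Here $m$ counts the means above $\frac12$, $S'$ sums the indicators with mean at most $\frac12$, and $S''$ sums the complements of the others. The variables $S'$ and $S''$ are independent. Equal fingerprints give the same $m$, and the case just proved applies to each of $S'$ and $S''$. The coupling bound proves (a).

(b) The count $m$ takes at most $n+1\le2n$ values. In each copy of $g$, the exact coordinates are multiples of $1/N$ and $1/N^2$ in $[0,n/2]$, so they take at most $nN$ and $nN^2$ values. The counters together take at most $K^{4d}=2^{20d^2}$ values. Multiply these bounds. ∎

## 4. Proof of Theorem 1

Set
$$N=\lceil16n/\varepsilon\rceil,\qquad d=\lceil4\log_2(128T/\varepsilon)\rceil,\qquad G=\{0,\tfrac1N,\dots,1\}.$$
Let $\mathbf h_i(a)$ be the $T$-tuple with $h(a)$ in the position of player $i$'s type and zeros elsewhere. If $x$ assigns probabilities to some set of players, put $\mathbf h(x)=\sum_i\mathbf h_i(x_i)$. By Lemma 3(b), $\mathbf h$ takes at most $M=F^T$ values on assignments from $G$.

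**Stability.** We have
$$|\Gamma_i(x_{-i})-\Gamma_i(y_{-i})|\le\varepsilon/4\quad\text{ if }\ \mathbf h(x_{-i})=\mathbf h(y_{-i})\ \text{ or }\ \|x_{-i}-y_{-i}\|_\infty\le1/N. \tag{7}$$
Indeed, by Lemma 3(a) and the coupling bound, the two laws of $\mathbf k$ are within $8T2^{-d/4}\le\varepsilon/16$ in the first case. By the coupling bound, they are within $n/N\le\varepsilon/16$ in the second. The expectation of a function with values in $[-2,2]$ changes by at most four times the total variation distance.

**The subroutine.** Given a set $I$ of players and sets $A_i\subseteq G$, we can list all values of $\mathbf h$ on $\prod_{i\in I}A_i$, with one representative assignment for each value. This is the usual subset-sum recursion: add the players one at a time, and keep one assignment for each partial sum. It takes at most $nM(N+1)$ additions and look-ups.

**The algorithm.**

1. For each player $i$, run the subroutine on the other players, with every $A_j=G$. Call the representative of a listed value $v$ the *witness* $y^{i,v}$.
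2. List the values $v$ of $\mathbf h$ on $G^n$. For each of them, form the sets
$$A_i=\big\{a\in G:\ \text{the witness } y^{i,\,v-\mathbf h_i(a)}\text{ exists, and }a\text{ is an }\tfrac\varepsilon2\text{-response to it}\big\}.$$
Run the subroutine on $A_1,\dots,A_n$. If it lists $v$, output the representative of $v$ and stop.

**Any output is an $\varepsilon$-Nash equilibrium.** Suppose $x$ is output for the value $v$. Then $\mathbf h(x_{-i})=v-\mathbf h_i(x_i)$, and $x_i$ is an $\frac\varepsilon2$-response to the witness for this value. By (7), $x_i$ is a $\frac{3\varepsilon}4$-response to $x_{-i}$.

**There is an output.** Take an exact Nash equilibrium and round each probability down to $G$, obtaining $x$. Rounding fixes $0$ and $1$, so no player's support grows. By (7), each $x_i$ is an $\frac\varepsilon4$-response to $x_{-i}$. The witness for $\mathbf h(x_{-i})$ exists, and by (7) again, $x_i$ is an $\frac\varepsilon2$-response to it. So for $v=\mathbf h(x)$ we have $x\in\prod_iA_i$, and the subroutine lists $v$.

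**Running time.** There are at most $n+1+M$ calls to the subroutine and at most $nM$ witnesses. To evaluate $\Gamma_i$ at a witness, compute the law of $\mathbf k$ by repeated convolution and take its inner product with the payoff differences. This law has at most $n^T$ entries, each of $O(n\log N)$ bits. For payoffs written in binary, the total time is therefore $U\cdot M^{O(1)}$. (Other rational payoffs can first be rounded to binary with error at most $\varepsilon/4$, and the algorithm run with $\varepsilon/2$.) Finally,
$$M=(n/\varepsilon)^{O(T)}\,2^{O(T\log^2(T/\varepsilon))},$$
which gives the stated bound. ∎

The sparse cover announced in the abstract of [1] follows at once, with the improved exponent.

**Corollary 4.** *For $0<\varepsilon\le\frac12$, the family $\{P_p:p\in[0,1]^n\}$ contains an $\varepsilon$-cover in total variation whose size and construction time are $\mathrm{poly}(n)\,(1/\varepsilon)^{O(\log(1/\varepsilon))}$.*

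*Proof.* Run the subroutine on $G^n$ with $T=1$. Rounding $p$ to $G$ moves $P_p$ by at most $\varepsilon/16$. Passing to the representative with the same fingerprint moves it by at most another $\varepsilon/16$. ∎

The order $\log(1/\varepsilon)$ of this exponent is optimal for covers [4]. The detailed cover statement [1, Theorem 9] also specifies the polynomial in $n$ and a normal form for the members of the cover. Both are imported there from the structure theorem. We neither need nor reprove them.

## Appendix. The oblivious lower bounds

This appendix is independent of the proofs above. The paper [1] contrasts its scheme with *oblivious* algorithms, which sample candidates from a distribution depending only on $n$ and $\varepsilon$. Its two lower bounds for such algorithms also have short proofs. Equilibria are again well-supported: every action played is within $\varepsilon$ of a best response. For recent work on the bimatrix question with ordinary approximate equilibria, see [12].

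**Proposition 5** (implies [1, Theorem 4]). *Let $\varepsilon<\frac14$, let $\ell$ be even, and let $n=\binom{\ell}{\ell/2}$. For any distribution on pairs of mixed strategies, there is an $n\times n$ game for which a sample is an $\varepsilon$-Nash equilibrium with probability at most*
$$(\ell/n)^{\ell/(1+4\varepsilon)}=n^{-(1-o(1))\log_2n/(1+4\varepsilon)}.$$

*Proof.* We use the games of [1], which are based on a construction of Althöfer. Choose a set $S$ of $\ell$ rows, and index the columns by the $\ell/2$-subsets $J$ of $S$. In row $i$ and column $J$, the payoffs are $(0,1)$ if $i\in J$, $(1,0)$ if $i\in S\setminus J$, and $(-1,1)$ if $i\notin S$.

In an $\varepsilon$-Nash equilibrium, the row strategy $x$ is supported in $S$. The row player earns at least $\frac12-\varepsilon$, since the uniform strategy on $S$ earns $\frac12$. The column player thus earns at most $\frac12+\varepsilon$, so $x(J)\le\frac12+2\varepsilon<1$ for every $J$.

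If $x$ has support size $s$, then $s>\ell/2$, and its $\ell/2$ heaviest rows carry mass at least $\ell/(2s)$. Hence $s\ge\ell/(1+4\varepsilon)$. A uniformly random $S$ contains a given set of $s$ rows with probability at most $(\ell/n)^s$. Average over the sample. ∎

The next construction adapts that of [1, Theorem 5], which uses three types and has exponent $\varepsilon^{-1/3}$.

**Proposition 6.** *Let $\varepsilon\le\frac19$ and $k=\lfloor1/(3\sqrt\varepsilon)\rfloor$. For any distribution on unordered $(k+1)$-tuples of probabilities, there is a two-type anonymous game for which a sample can be ordered into an $\varepsilon$-Nash equilibrium with probability at most $(k+1)/\binom{2k}{k}$. This is $2^{-\Omega(\varepsilon^{-1/2})}$ as $\varepsilon\to0$.*

*Proof.* Choose targets $t_1\le\dots\le t_k$ in $\{0,\frac1k,\dots,1\}$. There are $\binom{2k}k$ choices. Players $1,\dots,k$ form one type and have actions $X_i$. A controller forms the other type and has action $Y$. Action $0$ always pays $0$. Action $1$ pays
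$$\frac1k\sum_j(X_j-t_j)\ \text{ to the controller},\qquad \frac1{2k}\sum_{j\ne i}(X_j-t_j)+\frac12-Y\ \text{ to player }i.$$
All payoffs lie in $[-1,1]$.

In an $\varepsilon$-Nash equilibrium, put $e_i=x_i-t_i$ and $E=\sum_ie_i$. If $E>k\varepsilon$, the controller plays $1$ surely. Then $\Gamma_i\le-\frac1{2k}<-\varepsilon$, so every $x_i=0$, contradicting $E>0$. The case $E<-k\varepsilon$ is symmetric, so $|E|\le k\varepsilon$.

If $e_i>0>e_j$, then $x_i>0$ and $x_j<1$, so $e_i-e_j=2k(\Gamma_j-\Gamma_i)\le4k\varepsilon$. If no two errors have opposite signs, then $|e_i|\le|E|$ for all $i$. Either way, every $|e_i|\le4k\varepsilon<\frac1{2k}$.

Thus, once we say which entry of a tuple belongs to the controller, rounding the other entries recovers the targets. Each tuple therefore serves at most $k+1$ of the games. Average over the games. ∎
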